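\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\ep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\qed}{\hfill$\square$}
\begin{document}

\begin{center}
{\large\bf Derivations and structure of commutative monoid algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract.} We solve the isomorphism problem for the algebras of commutative, cancellative, torsion-free monoids in characteristic zero: the algebra determines the monoid. Nothing is assumed about the number of generators, the rank, the units or normality. The same holds in characteristic $p$ if the group of fractions has no nontrivial infinitely $p$-divisible element. In particular it holds for all submonoids of free abelian groups, over every nonzero commutative ring.\par}

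\section*{1. Introduction}

The isomorphism problem for commutative monoid rings asks whether a monoid $M$ can be recovered from its algebra $K[M]$ over a commutative ring $K$; see Gilmer [Gi, Chapter V]. Some restriction is needed, since both groups of order four have the complex algebra $\mathbb C^4$. The natural class consists of the submonoids of torsion-free abelian groups, which are exactly the monoids whose algebras over a field are commutative domains. Within this class the answer is known to be positive for groups (Higman [H]), for finitely generated monoids (Demushkin [Du], Gubeladze [Gu]) and for submonoids of $\Q_{\ge0}$ (Gotti [Go]). We know of no earlier solution for the whole class, or even for all submonoids of $\Z^r$.

Here we solve the problem for the whole class when $K$ has characteristic zero. In positive characteristic we solve it under condition (1.3) below, which every submonoid of a free abelian group satisfies. The case in which (1.3) fails is left open.

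The method comes from Su's classification [S] of the Lie algebras of Xu type, which are built on commutative monoid algebras. Su transports along an isomorphism the diagonal derivations attached to additive functions, exploits their local finiteness, and recovers the monomials. For his Lie algebras these derivations are intrinsic. For $K[M]$ they are not, as polynomial rings show. However, local finiteness still forces each monomial of one basis to have a finite prime factorization relative to the other. This reduces the problem to two coordinate systems in a polynomial ring over a group algebra, which we compare by means of the same derivations.

We now fix the notation. Let $\F$ be an algebraically closed field. Monoids are written multiplicatively, and $X^q=\{g^q\mid g\in X\}$. Let $G$ be a torsion-free abelian group, and write $\supp f\subset G$ for the support of $f\in\F[G]$. The group $G$ can be totally ordered. Comparison of highest and lowest terms shows that $\F[G]$ is a domain, that
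\[
\F[G]^\times=\F^\times G, \tag{1.1}
\]
and that for $\eta,f\in\F[G]$ with $f\ne0$,
\[
\supp(\eta f)\subset\supp f\quad\Longrightarrow\quad\eta\in\F. \tag{1.2}
\]
Our standing condition on $G$ is
\[
\operatorname{char}\F=0,\qquad\text{or}\qquad
\operatorname{char}\F=p>0\ \text{ and }\ \bigcap_{k}G^{p^k}=\{1\}. \tag{1.3}
\]
Let $\mu$ be a homomorphism from $G$ to $\Q$ in characteristic zero, or to the $p$-adic integers $\Z_p$ in characteristic $p$. It defines an $\F$-algebra homomorphism
\[
\theta_\mu=\sum_{j\ge0}\ep^jd_\mu^{(j)}:\F[G]\to\F[G][[\ep]],\qquad
g\mapsto(1+\ep)^{\mu(g)}g, \tag{1.4}
\]
which extends to the field of fractions. The coefficient $d_\mu=d_\mu^{(1)}$ is the diagonal derivation $g\mapsto\mu(g)g$ used in [S].

The closest earlier result is the following.

\noindent{\bf Theorem 1.1.} {\it Two finitely generated submonoids of $\Z^r$ with isomorphic algebras over a field are isomorphic.}

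For this theorem see [Gu], which builds on [Du], and [BG, Chapter 5]. That approach uses the conjugacy of maximal tori in linear algebraic groups and depends on finite generation. We do not use Theorem 1.1. We do borrow three ideas from elsewhere. The elements $e$ in (2.3) are analogues of the roots of Demazure [De]. The ring $C$ in Theorem 2.1 is a relative version of the ring of Cox [C]; lifting isomorphisms to such presentations was used by Berchtold [Be] for toric varieties. The extraction of transvections from a group containing the diagonal matrices goes back to Borevich [Bo].

Section 2 uses the derivations (1.4) to make the reduction to a polynomial ring.~Section 3 contains the isomorphism theorem (Theorem 3.2) and the resulting description of the isomorphism classes (Theorem 3.3).

\section*{2. Derivations of $\F[M]$}

Let $R=\F[M]=\F[N]$ be a commutative domain in which the multiplicative submonoids $M$ and $N$ are both bases. Let $Q$ be its field of fractions, and let $G,H\subset Q^\times$ be the groups generated by $M,N$. They are torsion-free, and $\F[G]$, $\F[H]$ are localizations of $R$.

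In a polynomial ring $\F[\Gamma][x_v\mid v\in P]$, where $P$ is any set, an {\it $x$-monomial} is an element $gx^a$ with $g\in\Gamma$ and $a\in\N^{(P)}$ of finite support.

\noindent{\bf Theorem 2.1.} {\it Suppose that $G$ satisfies {\rm(1.3)}. Then there is a torsion-free abelian group $\Gamma$, with group algebra $A=\F[\Gamma]$, and an algebra $C\supset R$ which is a polynomial ring over $A$ in two ways,
\[
C=A[x_v\mid v\in P]=A[y_w\mid w\in P'], \tag{2.1}
\]
such that the elements of $M$ are scalar multiples of $x$-monomials and the elements of $N$ are scalar multiples of $y$-monomials.}

\noindent{\it Proof.} Three claims prepare the construction of $C$.

{\bf Claim 1.} The group $H$ satisfies (1.3).

Let $\operatorname{char}\F=p$ and $h\in\bigcap_kH^{p^k}$. Write $hf_2=f_1$ with nonzero $f_1,f_2\in\F[G]$. For large $k$, the elements of $\supp f_1\cup\supp f_2$ are distinct modulo $G^{p^k}$. They are then linearly independent over $Q^{p^k}$, the field of fractions of $\F[G^{p^k}]$. This field contains $h$, so comparing coefficients gives $h\in\F$. Hence $h=1$.

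Let $P$ be the set of normalized discrete valuations $v$ of $Q$ such that the valuation ring $O_v$ is a localization of $\F[H]$ at a prime ideal and $v(M)\ne\{0\}$. Put $\mathfrak p_v=\{f\in R\mid v(f)>0\}$.

{\bf Claim 2.} For $v\in P$ and $0\ne f\in\F[G]$,
\[
v(f)=\min\{v(g)\mid g\in\supp f\}. \tag{2.2}
\]
For distinct $v,v'\in P$ there is $m_0\in M$ with $v'(m_0)=0<v(m_0)$.

We have $R_{\mathfrak p_v}=O_v$, so $\mathfrak p_v$ has height one. The span of $M\cap\mathfrak p_v$ is a nonzero ideal whose quotient is the domain $\F[M\setminus\mathfrak p_v]$. It therefore equals $\mathfrak p_v$. The second assertion follows, because $\mathfrak p_v\not\subset\mathfrak p_{v'}$.

If $g\in G$ and $v(g)\ge0$, then $sg\in R$ for some $s\in R\setminus\mathfrak p_v$. Taking a suitable term of $s$ gives $m_0\in M\setminus\mathfrak p_v$ with $m_0g\in M$. To prove (2.2), divide $f$ by a term of least value and multiply by such elements $m_0$. The result lies in $R$ and has a term outside $\mathfrak p_v$, so its value is zero. Claim 2 follows.

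{\bf Claim 3.} In $\F[H]$, each $m\in M$ is a unit times a finite product of prime elements, and these primes define valuations in $P$.

In this claim the operators (1.4) are those of the group $H$. They preserve $R$, and hence every localization of $R$. All the elements $d^{(j)}_\mu(m)$ lie in the span of the finitely many elements of $N$ that occur in $m$. So there is a finite set $E\subset G$ containing the supports in $G$ of all the elements $d^{(j)}_\mu(m)/m$.

First factor $m$ in the algebra of a finitely generated subgroup of $H$, which is a Laurent polynomial ring. It suffices to treat one irreducible factor $f$. We may assume that the support of $f$ in $H$ contains $1$. Then $f$ is irreducible in $\F[H_1]$, where $H_1$ is generated by this support. In characteristic $p$, if $H_1\subset H^p$, we replace $f$ by its $p$th root, which has the same properties. By Claim 1 this process stops, so we may assume $H_1\not\subset H^p$.

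Choose $\mu$ whose image in $\F$ does not vanish on $H_1$. In characteristic $p$ this is possible because each $H/H^{p^k}$ is a free $\Z/p^k$-module, so every homomorphism $H\to\Z/p$ lifts to $\Z_p$. Put $d=d_\mu$. By (1.2), $f$ does not divide $df$ in $\F[H_1]$.

Let $H_2\supset H_1$ be finitely generated, and let $f_2$ be an irreducible factor of $f$ in $\F[H_2]$. A group algebra is free over the algebra of any subgroup, so going-down holds. Thus $(f_2)\cap\F[H_1]=(f)$, whence $f_2\nmid df$ and $f_2^2\nmid f$. Let $\mathfrak q$ be a prime of $\F[H]$ minimal over $f_2$. For every finitely generated $H_3\supset H_2$, going-down shows that $\mathfrak q\cap\F[H_3]$ is generated by an irreducible factor of $f$, which again has multiplicity one. Hence $\F[H]_{\mathfrak q}$ is a discrete valuation ring with uniformizer $f$. Its valuation $v$ lies in $P$, and $v(m)>0$. Nonassociate factors $f_2$ give different $v$.

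By (2.2) there is $g\in G$ with $v(g)=1$. Then $dg/g-df/f\in O_v$ and $v(df/f)=-1$. Let $b\ne0$ be the sum of the terms of value $-1$ in $dg/g\in\F[G]$, so that $b-df/f\in O_v$. Take any $m_0\in M$ and write $m_0=f^ku$ with $u\in O_v^\times$. From $\theta_\mu(m_0)=\theta_\mu(f)^k\theta_\mu(u)$ we get
\[
d_\mu^{(k)}(m_0)\equiv(df)^ku\pmod{fO_v}.
\]
So $b^k$ is the sum of the terms of value $-k$ in $d_\mu^{(k)}(m_0)/m_0$. Let $e$ be the highest element of $\supp b$ for a total order on $G$. Then $e^k\in\supp b^k$, and therefore
\[
m_0e^{v(m_0)}\in M\ \text{ for all }m_0\in M,\qquad e^{v(m)}\in E. \tag{2.3}
\]
For $v'\in P\setminus\{v\}$, the element $m_0$ of Claim 2 now gives $v'(e)\ge0$. Thus $v$ is the only valuation in $P$ that is negative on $e^{v(m)}\in E$.

Consequently $f$ has at most $|E|$ irreducible factors in $\F[H_2]$, whatever $H_2$ is. Choose $H_2$ for which this number is largest. The factors then remain irreducible for every larger finitely generated subgroup, so they are prime in $\F[H]$. Claim 3 follows.

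Define $P'$ in the same way as $P$, with $M$ and $N$ exchanged. The valuations in $P$ vanish on $H$ and those in $P'$ vanish on $G$, so $P\cap P'=\emptyset$. Put $S=R[M^{-1},N^{-1}]$. By Claim 3, $S$ is obtained from $\F[H]$ by inverting prime elements indexed by $P$. Likewise it is obtained from $\F[G]$ by inverting prime elements indexed by $P'$. In particular
\[
\F[G]=\{f\in S\mid w(f)\ge0\text{ for all }w\in P'\}, \tag{2.4}
\]
and the valuations define a homomorphism $\dv:S^\times\to Z=\Z^{(P\sqcup P')}$. By (1.1), its kernel is
\[
U_0=\F^\times G\cap\F^\times H=\F^\times\Gamma,\qquad\text{where }\Gamma=G\cap U_0.
\]
Let $L$ be its image. The divisors of the inverted primes show that $Z=L+\Z^{(P)}=L+\Z^{(P')}$. As $L$ is free, $\dv$ has a homomorphic section $s:L\to S^\times$.

Write the elements of the group $Z$ as $t^z$, and use $s$ to form
\[
S\otimes_{\F[L]}\F[Z]=\bigoplus_{z\in Z/L}St^z,\qquad t^\ell=s(\ell)\ \text{ for }\ell\in L.
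\]
Let $C$ be the span of the elements $ft^z$ with $f\in S$ and $i(f)+z_i\ge0$ for all $i\in P\sqcup P'$. This condition does not depend on the representative $z$, and $C$ is a subalgebra containing $R$. Put $x_v=t^v$ and $y_w=t^w$.

Each class in $Z/L$ has a representative $z\in\Z^{(P)}$. By (2.4) and (2.2), $C\cap St^z$ has as a basis the elements $gt^z$ with $g\in G$ and $\dv g+z\ge0$. Moreover
\[
\F^\times G=U_0\times s(L\cap\Z^{(P)}).
\]
So these basis elements are, up to scalars, the $x$-monomials $\gamma x^a$ with $a\equiv z\pmod L$, each occurring once. Hence $C$ is the polynomial ring $A[x_v\mid v\in P]$, and the elements of $M$ are scalar multiples of $x$-monomials. The same argument applies to $P'$ and $N$.\qed

The next lemma extracts elementary automorphisms from higher derivations. Let $V\subset C=A[x_v\mid v\in P]$ be a subspace spanned by $x$-monomials. Let $I_v$ be the set of $b\in C$, not involving $x_v$, such that the $A$-automorphism $x_v\mapsto x_v+b$ fixing the other variables maps $V$ onto $V$.

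Each character $\Gamma\times\Z^{(P)}\to\F^\times$ rescales the monomials and gives an automorphism preserving $V$. Conjugation by these automorphisms shows that the additive group $I_v$ is a subspace which is stable under them. The characters separate monomials, so {\it $I_v$ is spanned by $x$-monomials}.

\noindent{\bf Lemma 2.2.} {\it Let $\theta:C\to C[\ep]$ be an $A$-algebra homomorphism which is the identity modulo $\ep$ and maps $V$ into $V[\ep]$. Let $J\subset P$ and $k\ge1$. Suppose that for each $v\in J$, setting $x_u=0$ for all $u\in J$ in $\theta(x_v)$ gives $\ep^kb_v$ modulo $\ep^{k+1}$, where $b_v\in C$. Then $b_v\in I_v$ for all $v\in J$.}

\noindent{\it Proof.} Let $\sigma$ be the substitution $x_u\mapsto\ep^kx_u$ for $u\in J$. Then $\sigma\theta(x_v)\equiv\ep^k(x_v+b_v)$ modulo $\ep^{k+1}$ for $v\in J$, and $\sigma\theta(x_v)\equiv x_v$ modulo $\ep$ for $v\notin J$. Let $m\in V$ be a monomial of degree $n$ in the variables indexed by $J$. The coefficient of $\ep^{kn}$ in $\sigma\theta(m)\in V[\ep]$ is the image of $m$ under the simultaneous translation $x_v\mapsto x_v+b_v$, $v\in J$. So this translation maps $V$ into $V$.

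By rescaling the variables, we get the same for the translation by $(\lambda_vb_v)_{v\in J}$ with any $\lambda_v\in\F^\times$. Composing two such translations allows any $\lambda_v\in\F$, and the lemma follows.\qed

\section*{3. Structure of $\F[M]$}

Consider any ring of the form (2.1), with $\Gamma$ torsion-free, $P\cap P'=\emptyset$, and $\F$ of arbitrary characteristic. Call a subspace of $C$ {\it admissible} if it is spanned by $x$-monomials and is also spanned by $y$-monomials. The isomorphism theorem rests on the following lemma.

\noindent{\bf Lemma 3.1.} {\it There is an isomorphism $\Phi$ from the monoid of $x$-monomials onto the monoid of $y$-monomials such that, for every admissible $V$ and every $x$-monomial $m$,
\[
m\in V\iff\Phi(m)\in V.
\]}
{\it Proof.} We first reduce to a linear change of variables. We then read $\Phi$ off from a quiver attached to its matrix.

{\bf Claim 1.} We may assume that
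\[
x_v=\sum_{w\in P'}c_{vw}y_w,\qquad y_w=\sum_{v\in P}c_{wv}x_v, \tag{3.1}
\]
where the sums are finite and the coefficients lie in $A$.

Let $V$ be admissible. Define $\theta(y_w)=(1+\ep)y_w$ for all $w$, so that $\theta(V)\subset V[\ep]$. Write $\theta(x_v)|_{x=0}=\sum_{j\ge1}b_{v,j}\ep^j$ with $b_{v,j}\in A$. Suppose that $b_{v,j}\in I_v$ for all $v$ and all $j<k$. The substitution
\[
\tau:x_v\mapsto x_v-\sum_{j<k}b_{v,j}\ep^j\qquad(v\in P)
\]
preserves $V$ for every value of $\ep$ in $\F$, so it maps $V$ into $V[\ep]$. Lemma 2.2, applied to $\theta\tau$ with $J=P$, gives $b_{v,k}\in I_v$. By induction all $b_{v,j}$ lie in $I_v$.

Putting $\ep=-1$, we see that $I_v$ contains the constant term $a_v\in A$ of $x_v$ as a polynomial in the $y_w$. So we can replace every $x_v$ by $x_v-a_v$ without changing which expressions $gx^a$ lie in any admissible subspace. Now the $x_v$ and the $y_w$ generate the same ideal. Pass to the associated graded ring for the powers of this ideal. The associated graded space of $V$ is spanned by the classes of its $x$-monomials, and also by the classes of its $y$-monomials. This gives Claim 1.

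Form a quiver with vertex set $P\sqcup P'$ and with one arrow $i\to j$, labelled $g$, for each $g\in\supp c_{ij}$. The label $[\alpha]$ of a path $\alpha$ is the product of the labels of its arrows; trivial paths have label $1$. A {\it system} is a set $\E$ of paths such that:
\begin{itemize}
\item membership in $\E$ depends only on the start, the end and the label;
\item a concatenation $\alpha\beta$ lies in $\E$ if and only if both $\alpha$ and $\beta$ do.
\end{itemize}
The {\it vertices of $\E$} are those whose trivial paths lie in $\E$. Let $\E(i,j)$ be the set of labels of the paths of $\E$ from $i$ to $j$. Let $c^\E_{ij}$ be the part of $c_{ij}$ supported on $\E(i,j)$. The two conditions imply that this truncation respects products along paths. Hence the matrices $(c^\E_{vw})$ and $(c^\E_{wv})$, indexed by the vertices of $\E$, are inverse to each other.

Call $\E$ {\it reversible} if $\E(i,j)\ne\emptyset$ implies $\E(j,i)\ne\emptyset$. Its vertices then split into {\it components}, and both matrices are block diagonal. The set of all paths is a system. The set $\U$ of all subpaths of closed paths with label $1$ is a reversible system. Every system contains the paths of $\U$ that start at its vertices.

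We shall shrink systems as follows. Let $\E$ be a system, and let $(v_r,q_r)_{r\in T}$ be a finite family in which $v_r\in P$ is a vertex of $\E$ and $q_r$ is a positive integer. Let $\Lambda$ be the group of units of the monoid
\[
\Sigma=\prod_{r\in T}\E(v_r,v_r)^{q_r}\subset\Gamma.
\]
Call a closed path of $\E$ at some $v_r$ {\it special} if a positive power of its label lies in $\Lambda$. A divisor of a unit of $\Sigma$ is a unit. Hence the $q_r$th power of the label of a special path at $v_r$ lies in $\Lambda$. For the same reason, finitely many closed paths of $\E$ at the $v_r$ are all special whenever a product of positive powers of their labels lies in $\Lambda$.

Let $\E_T$ be the set of subpaths of special paths. Suppose that $\beta\alpha\beta'$ and $\delta\alpha'\delta'$ are special and that $\alpha\alpha'$ is defined. Then $\beta\alpha\alpha'\delta'\delta\beta'$ is special. It follows that $\E_T$ is a reversible system. If $\alpha$ is closed at $v_r$ and $\beta\alpha\beta'$ is special, then $\alpha$ and $\beta\beta'$ are special. Therefore
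\[
\prod_{r\in T}\E_T(v_r,v_r)^{q_r}=\Lambda. \tag{3.2}
\]
A {\it circuit} is a family of paths $\alpha_r\in\E$ from $v_r$ to $v_{\rho(r)}$, where $\rho$ is a permutation of $T$ with $q_{\rho(r)}=q_r$. Its {\it weight} is $\prod_r[\alpha_r]^{q_r}$. Joining the paths along the cycles of $\rho$, we see that the weight lies in $\Sigma$, and that
\[
\text{the weight lies in }\Lambda\iff\text{all }\alpha_r\text{ lie in }\E_T. \tag{3.3}
\]

{\bf Claim 2.} After multiplying the $y_w$ by elements of $\Gamma$, there is a bijection $v\mapsto v^*$ from $P$ to $P'$ such that:
\begin{itemize}
\item[(i)] $1\in\U(v,v^*)\cap\U(v^*,v)$ for all $v$;
\item[(ii)] $\det(c^\E_{u^*v})_{u,v\in O\cap P}\in\F^\times$ for every finite component $O$ of every reversible system $\E$.
\end{itemize}

Let $O$ be a component of $\U$. Its block of $(c^\U_{vw})$ is invertible, so $O\cap P$ and $O\cap P'$ have the same cardinality. Choose a bijection between them, and multiply $y_{v^*}$ by an element of $\U(v,v^*)$. This gives (i). If $O$ is finite, the determinant in (ii) for $\U$ is a unit, say $\lambda g$ with $\lambda\in\F^\times$ and $g\in\Gamma$. The element $g$ lies in the group $\U(v,v)$, which is the same for all $v\in O$. Multiplying one $y_{v^*}$ by $g^{-1}$ preserves (i) and gives (ii) for $\U$.

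For general $\E$ we use induction on $|O|$. Let $T$ list $O\cap P$, with all $q_r=1$. By (i), the terms in the expansion of the determinant correspond to circuits, and the same holds for the inverse matrix. So the determinant is a unit of $\F[\Sigma]$, and lies in $\F^\times\Lambda$. By (3.3) it does not change when $\E$ is replaced by $\E_T$.

If $\E_T$ has several components, the inductive hypothesis applies. Otherwise let $z\in\Lambda$ be the label of a closed path of $\E_T$ through all of $O$. Inserting closed paths into it and using (3.2), we get $\E_T(v,v)\supset z\Lambda=\Lambda$ for $v\in O\cap P$. So $\E_T(v,v)$ is the group $\Lambda$, and $\E_T$ is the restriction of $\U$ to $O$. This case has already been treated, and Claim 2 follows.

Define $\Phi$ to be the identity on $\Gamma$ and to send $x_v$ to $y_{v^*}$. Fix an admissible $V$. For a reversible system $\E$ and distinct $u,u'\in P$, put
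\[
\Delta(u,u')=\{h\in\E(u,u')\mid hx_{u'}\in I_u\}.
\]
For a vertex $v\in P$ of $\E$, let $\Delta_v\subset\E(v,v)$ be the monoid generated by the sets $\Delta(v,u)\Delta(u,v)$ with $u\ne v$.

{\bf Claim 3.} We have $\Delta(u,u')\ne\emptyset$ for distinct $u,u'\in P$ in one component. Each element of $\E(v,v)$ has a positive power in $\Delta_v$, and lies in the group generated by $\Delta_v$.

Fix $w$, and let $\theta$ multiply $y_w$ by $1+\ep$ and fix the other $y$-variables. Then $\theta(x_u)=(1+\ep e)x_u+\ep b$, where
\[
e=c_{uw}c_{wu},\qquad b=\sum_{u'\ne u}c_{uw}c_{wu'}x_{u'}.
\]
Lemma 2.2 with $J=\{u\}$ gives $b\in I_u$. For $\tau:x_u\mapsto x_u-\ep b$ we have $\tau\theta(x_u)=(1+\ep e)x_u-\ep^2eb$, so also $eb\in I_u$. Put $\pi^w_{uu'}=c^\E_{uw}c^\E_{wu'}$ for vertices of $\E$. Truncation gives
\[
\supp\pi^w_{uu'}\ \cup\ \supp(\pi^w_{uu}\pi^w_{uu'})\subset\Delta(u,u')\quad(u\ne u'),
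\qquad\sum_u\pi^w_{uu}=1. \tag{3.4}
\]
Commutators of elementary automorphisms give
\[
\Delta(u,u')\Delta(u',u'')\subset\Delta(u,u'')\qquad(u,u',u''\text{ distinct}). \tag{3.5}
\]
Applied to a shortest path, (3.4) and (3.5) prove the first assertion. Moreover, if $v=u_0,u_1,\dots,u_l=v$ has distinct consecutive terms, then
\[
\prod_j\Delta(u_{j-1},u_j)\subset\Delta_v. \tag{3.6}
\]
To see this, cut the sequence at each visit to $v$ and apply (3.5) from the right end of each piece.

Suppose that no positive power of $\ell\in\E(v,v)$ lies in $\Delta_v$. Enlarge $\Delta_v$ to a submonoid $W\subset\Gamma$ maximal with this property. If $g,g^{-1}\notin W$, then $\ell^a\in Wg^n$ and $\ell^{a'}\in Wg^{-n'}$ for some positive integers $a,a',n,n'$. This gives $\ell^{an'+a'n}\in W$, which is impossible. So $W$ defines a total order on $\Gamma/W^\times$, which we write additively. The quotient map $\nu$ satisfies $\nu(\Delta_v)\ge0>\nu(\ell)$. Extend it to a valuation on $A$ by taking the minimum over the support.

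A path at $v$ with label $\ell$ yields a product $\prod_j\pi^{w_j}_{u_{j-1}u_j}$ of negative value, with $u_0=u_l=v$. Delete each diagonal factor $\pi^w_{uu}$ of nonnegative value. If $\nu(\pi^w_{uu})<0$, then the last identity in (3.4) gives $u'\ne u$ with $\nu(\pi^w_{u'u'})<0$. In that case replace $\pi^w_{uu}$ by
\[
\pi^w_{uu'}\pi^w_{u'u}=\pi^w_{uu}\pi^w_{u'u'}.
\]
The resulting product still has negative value. But its support lies in $\Delta_v$ by (3.4) and (3.6). This contradiction proves the second assertion.

Finally, let $\Gamma_0$ be the group generated by $\Delta_v$, and grade $A$ by $\Gamma/\Gamma_0$. We work in the component of $v$. By (3.6) there are $\xi_u\in\Gamma/\Gamma_0$ with $\Delta(u,u')\subset\xi_u^{-1}\xi_{u'}$. So $\pi^w_{uu'}$ is homogeneous of degree $\xi_u^{-1}\xi_{u'}$ for $u\ne u'$. The same holds for $u=u'$. Indeed, if some $\pi^w_{uu''}$ with $u''\ne u$ is nonzero, this follows from (3.4) because $A$ is a domain. Otherwise $\pi^w_{uu}$ is $0$ or $1$.

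Fix $w$. Let $b_u$ be the component of $c^\E_{wu}$ of degree $\xi_w^{-1}\xi_u$, where $\xi_w$ is chosen so that some $b_u$ is nonzero. Taking components in $c^\E_{wu'}=\sum_uc^\E_{wu}\pi^w_{uu'}$ gives
\[
b_{u'}=\sum_ub_u\pi^w_{uu'}=\eta\,c^\E_{wu'},\qquad\text{where }\eta=\sum_ub_uc^\E_{uw}.
\]
By (1.2), $\eta\in\F^\times$. Thus $c^\E_{wu}$ is homogeneous of degree $\xi_w^{-1}\xi_u$. It follows that $c^\E_{uw}$ is homogeneous of degree $\xi_u^{-1}\xi_w$. So every closed path of $\E$ at $v$ has its label in $\Gamma_0$, and Claim 3 is established.

{\bf Claim 4.} If $\Phi(m)\in V$, then $m\in V$.

We use the base $p$ digits of the exponents, where $p=\operatorname{char}\F$. In characteristic zero read $p=\infty$; then the only power of $p$ that occurs is $1$, and the restrictions involving $p$ are void. Write
\[
m=g\prod_{r=1}^nx_{v_r}^{q_r},
\]
where each $q_r$ is a power of $p$ and each pair $(v,q)$ occurs fewer than $p$ times. Call $q_r$ the {\it level} of the $r$th factor. A vertex is {\it full at level $q$} if it carries $p-1$ factors of that level.

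Let $T\subset\{1,\dots,n\}$, and let $\E$ be a system having the $v_r$, $r\in T$, among its vertices. Let $\varphi_q$ be obtained from
\[
\prod_{r\in T,\ q_r=q}\ \Bigl(\sum_vc^\E_{v_r^*v}x_v\Bigr)
\]
by deleting the terms divisible by some $x_v^p$. Put
\[
f(T,\E)=g\prod_{r\notin T}x_{v_r}^{q_r}\prod_q\varphi_q^{\,q}.
\]
The linear forms above belong to a basis of the free $A$-module on the $x_v$ with $v$ a vertex of $\E$. The ideal generated by the $p$th powers of a basis does not depend on the basis. Hence each $\varphi_q$ is nonzero, and $f(T,\E)\ne0$.

Call $(T,\E)$ {\it good} if $f(T,\E)\in V$ and no path of $\E$ leads from $v_r$ to $v_s$ when $r\in T$, $s\notin T$ and $q_r=q_s$. The pair consisting of all indices and all paths is good. Indeed, in that case $f(T,\E)$ is the sum of those terms of the $x$-expansion of $\Phi(m)$ whose exponents have total digit sum $n$. Choose a good pair with $|T|$ least. If $T$ is empty, then $m=f(T,\E)\in V$. So assume $T\ne\emptyset$.

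The pair $(T,\E_T)$ is also good. To see this, expand $f(T,\E)$ as a sum over choices of one arrow from each $v_r^*$, $r\in T$. Suppose that two choices give the same monomial and that the first lies in $\E_T$. By uniqueness of digits, their ends agree up to a permutation preserving levels. Use Claim 2(i) and the same return paths in $\E_T$ to complete both choices to circuits. These have the same weight, so by (3.3) the second choice lies in $\E_T$ too. Thus $f(T,\E_T)$ is a sum of some of the terms of $f(T,\E)$, and lies in $V$. We replace $\E$ by $\E_T$. Now $\E$ is reversible and satisfies (3.2).

There is no component $O$ and level $q$ such that the factors indexed by $T$ make every vertex of $O\cap P$ full at level $q$. For in that case $O$ is finite, and modulo the ideal generated by the $x_v^p$ we have
\[
\prod_{u\in O\cap P}\Bigl(\sum_vc^\E_{u^*v}x_v\Bigr)^{p-1}
\equiv\det(c^\E_{u^*v})^{p-1}\prod_{v\in O\cap P}x_v^{p-1}.
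\]
This holds because the top degree of a truncated polynomial ring is a one-dimensional representation of the general linear group, identified by its restriction to diagonal matrices. The determinant lies in $\F^\times$ by Claim 2(ii). Removing these factors from $T$ would therefore give a smaller good pair.

By Claim 3, every element of $\Lambda$ has a positive power in the submonoid $\prod_{r\in T}\Delta_{v_r}^{q_r}$ of $\Lambda$. So this submonoid is a group. By Claim 3 again it generates $\Lambda$, and hence
\[
\prod_{r\in T}\Delta_{v_r}^{q_r}=\Lambda. \tag{3.7}
\]

A {\it position} is a distribution of the factors indexed by $T$ over $P$ in which each factor stays in its component and each vertex carries fewer than $p$ factors of each level. Factors of equal level are not distinguished. The factors outside $T$ remain fixed; by goodness, none of them shares both its component and its level with a factor in $T$.

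A {\it move} carries one factor of level $q$ from $u$ to another vertex $u'$ of its component which is not full at level $q$. It multiplies the monomial by $(hx_{u'}/x_u)^q$ for some $h\in\Delta(u,u')$. Moves preserve membership in $V$. Indeed, the new monomial occurs in the image of the old one under $x_u\mapsto x_u+hx_{u'}$ with coefficient $\binom aq$, where $a$ is the exponent of $x_u$. This coefficient is nonzero, by Lucas' theorem in characteristic $p$. Any two positions are connected by moves: by Claim 3 we can always move a factor from a vertex with a surplus to one with a deficit.

Let $r\in T$. If $v_r$ is the only vertex of $P$ in its component, then $\Delta_{v_r}=\{1\}$. Otherwise choose another such vertex $u_r$. Since the component is not entirely full at level $q_r$, there is a position $\kappa_r$ in which a factor of that level can move from $v_r$ to $u_r$. Let $\kappa'_r$ be the position after this move. Take any vertex $u\in P\setminus\{v_r\}$ of the component.
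\begin{itemize}
\item If $u$ is not full at level $q_r$ in $\kappa_r$, then from $\kappa_r$ we can move a factor from $v_r$ to $u$ and back.
\item If $u$ is full, then from $\kappa'_r$ we can move a factor from $u$ to $v_r$ and back.
\end{itemize}
In either case the round trip multiplies the monomial by the $q_r$th power of any chosen element of $\Delta(v_r,u)\Delta(u,v_r)$.

Now take a monomial $m'$ occurring in $f(T,\E)$, so that $m'\in V$. Choose a sequence of moves from its position to that of $m$, passing through all the $\kappa_r$ and $\kappa_r'$. The result is a monomial $zm\in V$. Following each factor from $v_r$ to its place in $m'$, and then through the moves, exhibits $z$ as the weight of a circuit. So $z\in\Lambda$. By inserting round trips we can multiply the result by any element of $\prod_r\Delta_{v_r}^{q_r}$. By (3.7) we can take this element to be $z^{-1}$. Hence $m\in V$, which is Claim 4.

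The conditions in Claim 2 are symmetric in $x$ and $y$, so the converse of Claim 4 holds as well. The lemma is proved.\qed

\noindent{\bf Theorem 3.2.} {\it Let $K$ be a nonzero commutative ring, and let $M$ be a submonoid of a torsion-free abelian group, with group of fractions $G$. Suppose that one of the following holds:
\begin{itemize}
\item[{\rm(i)}] $K$ has characteristic zero;
\item[{\rm(ii)}] $\bigcap_kG^{p^k}=\{1\}$ for some prime $p$ which is not invertible in $K$.
\end{itemize}
Then for every monoid $N$, the $K$-algebras $K[M]$ and $K[N]$ are isomorphic if and only if $M$ and $N$ are isomorphic. More precisely, for each isomorphism $\psi:K[M]\to K[N]$ there is an isomorphism $\phi:M\to N$ such that $\phi(X)=Y$ whenever $X\subset M$, $Y\subset N$ and $\psi$ maps the span of $X$ onto the span of $Y$.}

\noindent{\it Proof.} An isomorphism of monoids extends to their algebras. Conversely, let $\psi$ be given. The ring $K\otimes\Q$ is nonzero in case (i), and $K/pK$ is nonzero in case (ii). So there is a homomorphism from $K$ to an algebraically closed field $\F$ for which (1.3) holds. After this change of scalars, $\psi$ identifies $\F[M]$ and $\F[N]$ with one commutative domain $R$.

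Embed $R$ in $C$ as in Theorem 2.1. Then $R$ is admissible. Discarding scalar factors identifies $M$ with the monoid of $x$-monomials in $R$, and $N$ with the monoid of $y$-monomials in $R$. The map $\Phi$ of Lemma 3.1 restricts to an isomorphism $\phi$ between these monoids. If $X$ and $Y$ have the same span, then this span is admissible, and so $\phi(X)=Y$.\qed

If $G$ is free abelian, then (i) or (ii) holds for every nonzero $K$. Thus Theorem 3.2 contains Theorem 1.1. For example, a closed convex cone $D\subset\mathbb R^r$ with nonempty interior, rational or not and polyhedral or not, is determined up to $GL_r(\Z)$ by the algebra $K[D\cap\Z^r]$.

Our proof does need (1.3). In characteristic $p$, the monoids $\{x^a\}$ and $\{(x+1)^a\}$, with $0\le a\in\Z[1/p]$, are bases of the same algebra, and Claim 3 in the proof of Theorem 2.1 fails for them. We do not know whether Theorem 3.2 remains true without (i) and (ii).

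For a cardinal $r$, let $\Omega_r$ be the set of additive submonoids of $\Q^{(r)}$ that span it over $\Q$. The group $GL(\Q^{(r)})$ acts on $\Omega_r$.

\noindent{\bf Theorem 3.3.} {\it Let $K$ be a field of characteristic zero. The assignment $M\mapsto K[M]$ induces a bijection from the orbit set $\Omega_r/GL(\Q^{(r)})$ onto the set of isomorphism classes of monoid algebras over $K$ which are commutative domains of transcendence degree $r$.}

\noindent{\it Proof.} If $K[M]$ is such a domain, then $M$ embeds in $G\otimes\Q$ and spans it, and this space has dimension $r$. An isomorphism between two monoids in $\Omega_r$ extends uniquely to an element of $GL(\Q^{(r)})$. The assertion now follows from Theorem 3.2.\qed

\section*{References}
{\small
\begin{description}
\item[{[Be]}] Berchtold, F.: Lifting of morphisms to quotient presentations, Manuscripta Math. {\bf110}, 33--44 (2003)
\item[{[Bo]}] Borevich, Z. I.: A description of the subgroups of the general linear group that contain the group of diagonal matrices, Zap. Nauchn. Sem. LOMI {\bf64}, 12--29 (1976)
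\item[{[BG]}] Bruns, W. and Gubeladze, J.: Polytopes, Rings, and $K$-Theory, Springer (2009)
\item[{[C]}] Cox, D. A.: The homogeneous coordinate ring of a toric variety, J. Algebraic Geom. {\bf4}, 17--50 (1995)
\item[{[De]}] Demazure, M.: Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf3}, 507--588 (1970)
\item[{[Du]}] Demushkin, A. S.: Combinatorial invariance of toric singularities, Moscow Univ. Math. Bull. {\bf37}, 104--111 (1982)
\item[{[Gi]}] Gilmer, R.: Commutative Semigroup Rings, University of Chicago Press (1984)
\item[{[Go]}] Gotti, F.: On semigroup algebras with rational exponents, Comm. Algebra {\bf50}, 3--18 (2022)
\item[{[Gu]}] Gubeladze, J.: The isomorphism problem for commutative monoid rings, J. Pure Appl. Algebra {\bf129}, 35--65 (1998)
\item[{[H]}] Higman, G.: The units of group-rings, Proc. London Math. Soc. (2) {\bf46}, 231--248 (1940)
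\item[{[S]}] Su, Y.: Derivations and structure of the Lie algebras of Xu type, Manuscripta Math. {\bf105}, 483--500 (2001)
\end{description}}

\end{document}
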